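\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Non-adiabatic radiative collapse of a relativistic star: sharp limits set by its initial mass and size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine what the initial mass $m_s$ and radius $r_s$ of a spherical star imply for its collapse with radial heat flow, assuming neither a separable metric nor shear-free motion. If the luminosity and the outward proper acceleration of the surface are non-negative, the surface redshift never exceeds that of Oppenheimer--Snyder collapse at the same proper time. The possible masses and formation times of the black hole then fill exactly the region $0<m_{BH}\le m_s$, $t_{BH}>t_{ff}(m_s,r_s)$, where $t_{ff}$ is the free-fall time. Every point of this region is reached without shear, whatever the initial composition. For an explicit class of stars, which includes homogeneous, spheroidal and pseudo-spheroidal configurations, each of the ranges $0<m_{BH}<m_s$ and $t_{BH}>t_{ff}$ is covered by exact shear-free solutions with outward heat flow that obey the dominant energy condition. Mass and size thus fix the range of outcomes, while the unique outcome found in earlier shear-free models is a consequence of separability.
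\end{abstract}

\maketitle

\section{\label{sec1}Introduction}

A star which loses its equilibrium and radiates as it contracts leaves behind a black hole lighter than itself. How much lighter the black hole is, and how soon it forms, are two basic questions in the theory of dissipative collapse. For dust both answers follow from the initial mass $m_s$ and radius $r_s$ \cite{OS}. For a heat-conducting star, whose exterior is the Vaidya space-time \cite{Vaidya} and whose boundary obeys the conditions of Santos \cite{Santos}, they might also involve inhomogeneity, anisotropy and shear.

De Oliveira, Santos and Kolassis \cite{OSK,Bonnor} described collapse from equilibrium by a shear-free metric which is separable in the radial and time coordinates. Sharma and Tikekar \cite{ST} applied it to inhomogeneous anisotropic stars having the geometry of Vaidya and Tikekar \cite{VT}. They found that $m_s$ and $r_s$ determine the evolution, and suggested that other parameters can enter only through shear. Naidu and Govender \cite{NG} found the same independence of composition for two further interiors, and Govinder, Govender and Maharaj \cite{GGM} have recently given the phase-plane analysis of the model. All these studies assume separability, as do the shearing models of Chan and Pinheiro \cite{Chan,PC}. Non-separable shear-free solutions, some containing free functions of time, are also known \cite{Kramer,HLSW,Ivanov12}, and so are solutions which radiate their whole mass without forming a horizon \cite{BCD,Ivanov19}. To our knowledge, however, the set of outcomes open to a prescribed equilibrium star has not been determined.

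In this paper we drop both assumptions of Ref.~\cite{ST} and find that set for all collapses in which the surface radiates outward and is not pulled inward by non-gravitational forces. It depends on $m_s$ and $r_s$ alone, and shear does not enlarge it. In Section \ref{sec2} we give the field equations and construct non-separable shear-free interiors from an arbitrary static star. In Section \ref{sec3} we use the junction conditions to prove a bound on the collapse time, show that it is the only restriction besides $0<m_{BH}\le m_s$, and exhibit collapses obeying the dominant energy condition which cover the ranges of mass and of time. Section \ref{sec4} discusses the results and their limitations.

\section{\label{sec2}Interior space-time}

We set $G=c=1$ and write the metric of the star in equilibrium as
\begin{equation}
ds_s^2=-A_0^2(r)dt^2+B_0^2(r)dr^2+r^2d\Omega^2,\qquad B_0^{-2}=1-2w(r)r^2, \label{static}
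\end{equation}
where $A_0$ and $B_0$ are smooth positive functions of $r^2$ for $0\le r\le r_s$, with $B_0(0)=1$ and $A_0(r_s)=1$. The density, the radial pressure and the anisotropy $\Delta_s=(p_t)_s-(p_r)_s$ are
\begin{equation}
8\pi\rho_s=6w+2rw',\qquad 8\pi(p_r)_s=\frac{2A_0'}{rA_0B_0^2}-2w,\qquad
8\pi\Delta_s=\frac{r}{A_0B_0}\left(\frac{A_0'}{rB_0}\right)'-rw'. \label{stateq}
\end{equation}
The radial pressure vanishes at $r_s$. We shall use the constants
\begin{equation}
\epsilon=\frac{2m_s}{r_s}\in(0,1),\qquad E_s=\sqrt{1-\epsilon},\qquad w_s=w(r_s)=\frac{m_s}{r_s^3},\qquad
n=\left[\frac{A_0'}{B_0}\right]_{r_s}=\frac{w_sr_s}{E_s}, \label{const}
\end{equation}
the last equality being the condition $(p_r)_s(r_s)=0$.

During the collapse the metric in comoving coordinates and the energy-momentum tensor have the general forms
\begin{eqnarray}
ds_-^2&=&-A^2(r,t)dt^2+B^2(r,t)dr^2+C^2(r,t)d\Omega^2, \label{gen}\\
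T_{\alpha\beta}&=&(\rho+p_t)u_\alpha u_\beta+p_tg_{\alpha\beta}+(p_r-p_t)\chi_\alpha\chi_\beta+q(u_\alpha\chi_\beta+\chi_\alpha u_\beta).
\end{eqnarray}
Here $u^\alpha$ is the four-velocity, $\chi^\alpha$ is the outward unit radial vector and $q$ is the heat flux measured by the fluid. We normalize $A=1$ on the boundary $\Sigma$, $r=r_s$, so that $t$ is the proper time of the surface. Let
\begin{equation}
U=\frac{\dot C}{A},\qquad E=\frac{C'}{B},\qquad a=\frac{A'}{AB},\qquad m=\frac C2\left(1+U^2-E^2\right).
\end{equation}
Thus $a$ is the outward proper acceleration of the fluid and $m$ is the mass function. Einstein's equations for $p_r$ and $q$ take the Misner--Sharp form \cite{MS}
\begin{equation}
\frac{\dot U}{A}=aE-\frac{m}{C^2}-4\pi Cp_r,\qquad \frac{\dot E}{A}=aU+4\pi Cq, \label{MS}
\end{equation}
and they imply $\dot m/A=-4\pi C^2(p_rU+qE)$.

Our bounds will be derived for the metric (\ref{gen}). For explicit solutions we consider
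\begin{equation}
ds_-^2=-A^2(r,t)dt^2+R^2(t)\left[B_0^2(r)dr^2+r^2d\Omega^2\right]. \label{hom}
\end{equation}
This is shear-free, and its physical 3-space keeps the initial geometry up to scale. The field equations are
\begin{eqnarray}
8\pi R^2\rho&=&8\pi\rho_s+\frac{3\dot R^2}{A^2},\qquad\quad 8\pi R^2q=-\frac{2\dot RA'}{A^2B_0}, \label{rhoq}\\
8\pi R^2p_r&=&\frac{2A'}{rAB_0^2}-2w-\frac{2R\ddot R+\dot R^2}{A^2}+\frac{2R\dot R\dot A}{A^3}, \label{pr}\\
8\pi R^2(p_t-p_r)&=&\frac{r}{AB_0}\left(\frac{A'}{rB_0}\right)'-rw'. \label{an}
\end{eqnarray}
As in the separable model, we require $p_t-p_r=\Delta_s/R^2$, so that an isotropic star stays isotropic. Eq.~(\ref{an}) is then a linear second order equation for $A$, one solution of which is $A_0$. The other follows by reduction of order, a device familiar from solution-generating methods \cite{Deng,BVW}. The general solution with $A(r_s,t)=1$ is
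\begin{equation}
A=A_0\psi,\qquad \psi=1+[1-\kappa(t)]\Phi(r),\qquad \Phi(r)=\frac{w_s}{E_s}\int_r^{r_s}\frac{\tilde rB_0(\tilde r)}{A_0^2(\tilde r)}\,d\tilde r, \label{lapse}
\end{equation}
where $\kappa(t)$ is arbitrary. Indeed, differentiation gives
\begin{equation}
\frac{A'}{rB_0}=\psi\frac{A_0'}{rB_0}-\frac{(1-\kappa)w_s}{E_sA_0},\qquad
\left(\frac{A'}{rB_0}\right)'=\psi\left(\frac{A_0'}{rB_0}\right)'. \label{Ader}
\end{equation}
The metric is regular, including at the centre, as long as $\psi>0$ and $R>0$. On the boundary $a=\kappa n/R$, so $\kappa$ measures how strongly the surface is supported against gravity. The model of Refs.~\cite{OSK,ST} is the case $\kappa\equiv1$.

The energy conditions will require a restriction on the initial star. Let $n_*=\max(A_0'/B_0)$. Put $\Pi=8\pi|(p_r)_s|$ if $\Delta_s\equiv0$, and otherwise
\[
\Pi=\max\left\{8\pi(p_r)_s,\ 8\pi(p_t)_s,\ 2(w-w_s),\ 2(w-w_s)-8\pi\Delta_s\right\}.
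\]
We call the star {\em admissible} if, for $0\le r\le r_s$,
\begin{equation}
E_sB_0\le1,\qquad \left(\frac{A_0'}{rB_0}\right)'\le0,\qquad 8\pi\rho_s>\Pi+\frac{4n_*^2}{3A_0^2}. \label{adm}
\end{equation}
The first condition says that the compactness is greatest at the surface. For a perfect fluid the second says that the mean density does not increase outward. The third leaves enough energy density to carry the heat flux. Two families show that these conditions allow highly compact stars.

(i) {\em Homogeneous perfect fluid.} Here $w=w_s$ and $A_0=(3E_s-y)/2E_s$, with $y=1/B_0\in[E_s,1]$. The ratio $A_0'/(rB_0)$ is constant, and the third condition becomes $9(2E_s-y)(3E_s-y)>2\epsilon$. The star is therefore admissible for $\epsilon\le16/25$.

(ii) {\em Spheroidal and pseudo-spheroidal anisotropic stars.} With $\xi=r^2/r_s^2$, take
\begin{equation}
B_0^2=\frac{1+\lambda kr^2}{1-kr^2},\qquad A_0=1-\frac{\epsilon(1-\xi)}{2E_s^2(1+\zeta)},\qquad \zeta=\sqrt{\frac{1-kr^2}{1-kr_s^2}}.
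\end{equation}
Put $j=\lambda kr_s^2$, so that $1-kr_s^2=(1+j)E_s^2$, and suppose that $0\le j\le2$ and $\epsilon\le5/9$. One finds $w=w_s(1+j)/(1+j\xi)$ and $A_0'/(rB_0)=\sqrt{ww_s}/E_s$. Hence the first two conditions hold and $n_*=n$. With $f=j\xi/(1+j\xi)$, Eqs.~(\ref{stateq}) give
\[
8\pi\rho_s=2w(3-2f),\qquad 8\pi(p_r)_s=2w\left(\frac{\zeta}{A_0}-1\right),\qquad 8\pi\Delta_s=2wf\left(1-\frac{\zeta}{2A_0}\right).
\]
From $\zeta^2=\xi+(1-\xi)/[(1+j)E_s^2]$ we have $1/2<\zeta\le(18-5\xi)/12$. Thus $A_0\ge(7+5\xi)/12$ and $\zeta/A_0\le Z\equiv(18-5\xi)/(7+5\xi)$. Since $1-w_s/w\le2(1-\xi)/3\le Z-1$ and $Z<4$, it follows that $\Pi\le2w(Z-1+f)$. Also $4n^2/3=2w_s\epsilon/(3E_s^2)\le5w/6$. Therefore
\[
\frac1{2w}\left(8\pi\rho_s-\Pi-\frac{4n^2}{3A_0^2}\right)\ge\frac{4+2\xi}{1+2\xi}-Z-\frac{60}{(7+5\xi)^2}
=\frac{10-49\xi+155\xi^2+100\xi^3}{(1+2\xi)(7+5\xi)^2}.
\]
This is positive because $49^2<4\cdot10\cdot155$, so all these stars are admissible. They include the three 3-geometries $\lambda=5,0,-5$ considered in Ref.~\cite{ST}, for which $\epsilon\simeq0.53$ and $j\simeq0.79,\ 0,\ 1.97$.

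\section{\label{sec3}Exterior space-time and junction conditions}

Outside the star the metric is
\begin{equation}
ds_+^2=-\left(1-\frac{2m(v)}{\bar r}\right)dv^2-2dv\,d\bar r+\bar r^2d\Omega^2.
\end{equation}
Following Ivanov \cite{Ivanov16}, we use the horizon function $H=E+U$. While $H>0$, the first and second fundamental forms are continuous across $\Sigma$ precisely when \cite{Santos,Fayos}
\begin{equation}
\bar r=C,\qquad m(v)=m,\qquad \dot v=1/H,\qquad p_r=q\qquad\mbox{on }\Sigma.
\end{equation}
The surface redshift is given by $1+z=1/H$. Since $1-2m/C=H(E-U)$, Eqs.~(\ref{MS}) reduce on $\Sigma$ to
\begin{equation}
\dot C=U=\frac12\left[H-\frac{1-2m/C}{H}\right],\qquad \dot H=aH-\frac m{C^2},\qquad \dot m=-4\pi C^2qH. \label{surf}
\end{equation}
The second equation is equivalent to $p_r=q$ and is Ivanov's form of that condition. The black hole forms at the first time $t_{BH}$ at which $H=0$. At that time $C=2m$, and we write $m_{BH}=m(t_{BH})$.

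We call a collapse {\em supported} if the star is in equilibrium for $t\le0$, the metric is smooth near $\Sigma$ up to $t_{BH}$, and
\begin{equation}
m>0,\qquad q\ge0,\qquad a\ge0\qquad\mbox{on }\Sigma. \label{supp}
\end{equation}
Thus the luminosity is non-negative and the net non-gravitational force on the surface layer does not point inward. Nothing is assumed about shear, anisotropy, separability or an equation of state.

\subsection{Lower bound on the collapse time}

In this subsection all quantities are evaluated on $\Sigma$. The equation $\dot U=aE-m/C^2-4\pi Cq$ shows that radiation has two competing effects. It lowers $m$, but it also adds an inward term \cite{LSM}, which can make the surface fall faster than dust. We therefore compare redshifts instead of radii.

Fix $H_1\in[0,E_s)$ and let $t_1$ be the first time at which $H=H_1$. To a state $(C,m,H)$ with $C>0$, $m>0$ and $H>H_1$ we assign
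\[
\mu=\frac{2m}{C},\qquad E=\frac12\left[H+\frac{1-\mu}{H}\right],\qquad Q(h)=1-2Eh+h^2,
\]
so that $Q(H)=\mu$. On the open set $\mathcal D$ of states for which $Q>0$ throughout $[H_1,H]$, define
\begin{equation}
\mathcal T(C,m,H)=\int_{H_1}^H\frac{4m\,dh}{Q(h)^2}. \label{T}
\end{equation}
In free fall, $a=q=0$, both $m$ and $E$ are constant, and so $\dot{\mathcal T}=4m\dot H/\mu^2=-1$. Hence $\mathcal T$ is the time in which free fall would carry the given state to $H_1$, and
\[
U\,\partial_C\mathcal T-\frac m{C^2}\,\partial_H\mathcal T=-1
\]
identically on $\mathcal D$. Along an arbitrary solution of Eqs.~(\ref{surf}) it follows that
\begin{equation}
\frac{d}{dt}(t+\mathcal T)=aH\,\partial_H\mathcal T+\dot m\,\partial_m\mathcal T. \label{mono}
\end{equation}

To find the signs of the two derivatives, note that $Q(sH)=(1-s)(1-sH^2)+s\mu$. The substitution $h=sH$, $s=\sigma/(\sigma+\mu)$ then gives
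\begin{equation}
\mathcal T=2CH\int_{\sigma_1}^\infty\left[1+\sigma-\frac{H^2\sigma}{\sigma+\mu}\right]^{-2}d\sigma,\qquad \sigma_1=\frac{\mu H_1}{H-H_1}.
\end{equation}
The bracket equals $Q/(1-s)$ and is positive. At fixed $C$, raising $H$ or lowering $\mu$ decreases the bracket, does not increase $\sigma_1$, and does not decrease the prefactor. Therefore $\partial_H\mathcal T>0$ and $\partial_m\mathcal T<0$. By Eqs.~(\ref{surf}) and (\ref{supp}), both terms on the right of Eq.~(\ref{mono}) are non-negative.

It remains to check that the state lies in $\mathcal D$ for $0\le t<t_1$. As $t\to t_1$ the interval $[H_1,H]$ shrinks to a point at which $Q=\mu>0$, while $E$ stays bounded. So the state lies in $\mathcal D$ near $t_1$, and $\mathcal T\to0$. Going backward in time, Eq.~(\ref{mono}) gives $\mathcal T\le t_1-t$ for as long as the state remains in $\mathcal D$. It could leave only if the polynomial $Q$ acquired a zero in $[H_1,H]$. By Fatou's lemma the integral (\ref{T}) would then tend to infinity, contrary to this bound.

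We may thus integrate Eq.~(\ref{mono}) from the equilibrium state:
\begin{equation}
t_1=\mathcal T(r_s,m_s,E_s)+\int_0^{t_1}\left(aH\,\partial_H\mathcal T+|\dot m|\,|\partial_m\mathcal T|\right)dt. \label{delay}
\end{equation}
The integral is strictly positive, since $a(0)=n>0$. Every value of $H$ below $E_s$ is therefore reached later than in free fall. In the equilibrium state $Q=\epsilon+(E_s-h)^2$, and for $H_1=0$ the first term equals
\begin{equation}
t_{ff}=r_s\left[\sqrt{1-\frac{2m_s}{r_s}}+\sqrt{\frac{r_s}{2m_s}}\,\arccos\sqrt{\frac{2m_s}{r_s}}\,\right], \label{tff}
\end{equation}
which is the Oppenheimer--Snyder time. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\em In every supported collapse, with or without shear, the surface redshift at any proper time $t<t_{ff}$ is at most that of a dust sphere released from rest with the same mass and radius. Moreover $t_{BH}>t_{ff}$ and $0<m_{BH}\le m_s$.}

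\subsection{Attainable masses and collapse times}

We next show that the hypotheses of Theorem 1 imply no further relation between $m_{BH}$ and $t_{BH}$. Let $S$ be a smooth non-decreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose $m_f\in(0,m_s]$ and small positive numbers $t_0$ and $h_0$.

First keep $m=m_s$ and let $\ddot C=-S(t/t_0)\,m_s/C^2$. This solves Eqs.~(\ref{surf}) with $q=0$ and $aE=(1-S)m_s/C^2\ge0$. After $t_0$ the surface falls freely, and it reaches $H=2h_0$ before the time $t_{ff}+o(1)$ as $t_0\to0$.

From there on keep $a=0$ and prescribe
\[
m=m_f+(m_s-m_f)\,S(H/h_0-1).
\]
Since $\dot H=-m/C^2<0$, we have $\dot m\le0$ and $q\ge0$. By Eq.~(\ref{MS}), $E$ does not decrease, so $U=H-E<0$. Then $1-2m/C=H(E-U)>0$, and hence $2m_f<C<r_s$. The solution is therefore regular down to $H=h_0$, after which it is free fall with mass $m_f$. Because $-\dot H\ge m_f/r_s^2$, the passage from $H=2h_0$ to $H=0$ lasts at most $2h_0r_s^2/m_f$. We obtain $m_{BH}=m_f$ with $t_{BH}$ as close to $t_{ff}$ as we please. Any later time is obtained by delaying the onset.

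Finally, any smooth solution $C_\Sigma(t)$, $E_\Sigma(t)$, $a_\Sigma(t)$ of the surface equations which starts from equilibrium belongs to a shear-free star. Take any static star (\ref{static}) with the given $m_s$ and $r_s$, and put
\begin{equation}
ds_-^2=-A_0^2e^{\beta(t)(\xi-1)}dt^2+\frac{C_\Sigma^2}{r_s^2}\,e^{\alpha(t)(\xi-1)}\left[B_0^2dr^2+r^2d\Omega^2\right],\qquad
\alpha=\frac{E_\Sigma}{E_s}-1,\quad \beta=\frac{a_\Sigma C_\Sigma-nr_s}{E_s}, \label{fill}
\end{equation}
where again $\xi=r^2/r_s^2$. This metric is shear-free, is regular at the centre, and coincides with Eq.~(\ref{static}) for $t\le0$. At $r=r_s$ it has the prescribed $C$, $E$ and $a$. The equation for $\dot H$ then gives $p_r=q$, so it joins the corresponding Vaidya exterior. Together with Theorem 1 this gives the following.

\medskip\noindent{\bf Theorem 2.} {\em For every static star, the pairs $(m_{BH},t_{BH})$ produced by supported collapses form exactly the set $(0,m_s]\times(t_{ff},\infty)$. Each pair is produced by a shear-free collapse with a regular centre.}

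\medskip
No energy condition has been imposed on the metric (\ref{fill}). To control the interior matter we return to the solutions (\ref{hom}), (\ref{lapse}).

\subsection{Shear-free collapse obeying the energy conditions}

For these solutions $C=r_sR$, $E=E_s$ and $a=\kappa n/R$ on $\Sigma$. Put $x=-r_s\dot R/E_s$. Then $H=E_s(1-x)$ and $m=r_sR(\epsilon+E_s^2x^2)/2$, and the junction condition becomes
\begin{equation}
2R\ddot R+\dot R^2-2\kappa n\dot R+2(1-\kappa)w_s=0, \label{ode}
\end{equation}
or equivalently
\begin{equation}
2r_sE_sR\,\dot x=F,\qquad F\equiv E_s^2x^2+\epsilon x+\epsilon(1-\kappa)(1-x). \label{xode}
\end{equation}
The black hole forms at $x=1$, with $m_{BH}=r_sR_{BH}/2$. For a given $\kappa(t)$, the initial star enters only through $m_s$ and $r_s$.

Let the star be admissible, and suppose that
\begin{equation}
\dot R\le0,\qquad 0<\kappa\le1+\delta,\qquad r_s^2|R\dot R\dot\kappa|\le\delta\kappa. \label{slow}
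\end{equation}
We show that, for a sufficiently small $\delta\in(0,1/2]$ depending only on the static star, these inequalities imply $q\ge0$ and the dominant energy condition throughout the interior.

Take $\delta\,\Phi(0)\le1/2$, so that $\psi\ge1/2$. By Eqs.~(\ref{Ader}) and (\ref{adm}), $A'/(rB_0)$ does not increase outward, whence
\begin{equation}
A'\ge\kappa w_srB_0/E_s\ge0. \label{Apos}
\end{equation}
Thus $A\le1$, $a\ge0$ and $q\ge0$. With $V=-\dot R/A\ge0$, Eqs.~(\ref{rhoq}), (\ref{pr}) and (\ref{ode}) give
\begin{equation}
8\pi R^2\rho=8\pi\rho_s+3V^2,\qquad 8\pi R^2q=2VRa,\qquad 8\pi R^2p_r=P+\frac{2V\kappa n}{A}+W, \label{matter}
\end{equation}
where $W=-2R\dot R\dot\kappa A_0\Phi/A^3=O(\delta)$ and
\begin{equation}
P=\frac{2A'}{rAB_0^2}-2w+\frac{2(1-\kappa)w_s}{A^2}
=8\pi(p_r)_s+\frac{2(1-\kappa)w_s}{A^2}\left(1-\frac{\psi}{E_sB_0}\right). \label{P}
\end{equation}

Consider first $\kappa\le1$, so that $\psi\ge1$ and $\psi'\le0$. Both $Ra=A'/(AB_0)$ and $\kappa n/A$ then lie between $0$ and $n_*/A_0$. Since $E_sB_0\le1$, the second form of $P$ gives $P\le8\pi(p_r)_s$, and the first form with Eq.~(\ref{Apos}) gives $P\ge-2(w-w_s)$.

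If $\Delta_s\equiv0$ the lower bound can be improved. At each fixed $t$ the pair $(A,B_0)$ defines a static perfect fluid of density $\rho_s$. Its equation of hydrostatic equilibrium yields
\begin{equation}
(AP)'=-\left[8\pi\rho_s+\frac{2(1-\kappa)w_s}{A^2}\right]A',\qquad P(r_s)=0, \label{TOV}
\end{equation}
and so $P\ge0$. In either case $|P|\le\Pi$ and $|P+8\pi\Delta_s|\le\Pi$.

The quantities $P$, $Ra$ and $\kappa n/A$ are smooth functions of $r$ and $\kappa$ alone. For $1<\kappa\le1+\delta$ the same bounds therefore hold up to uniform errors $O(\delta)$. Eq.~(\ref{matter}) now gives, for all $V\ge0$,
\begin{eqnarray}
8\pi R^2\left(\rho-q-\max\{|p_r-q|,|p_t|\}\right)
&\ge&8\pi\rho_s-\Pi+3V^2-4V\left[\frac{n_*}{A_0}+O(\delta)\right]-O(\delta)\nonumber\\
&\ge&8\pi\rho_s-\Pi-\frac{4n_*^2}{3A_0^2}-O(\delta).
\end{eqnarray}
By Eq.~(\ref{adm}) this is positive for small $\delta$. The tensor $T_{\alpha\beta}$ is the sum of the null dust $q(u_\alpha+\chi_\alpha)(u_\beta+\chi_\beta)$ and a diagonal tensor with density $\rho-q$ and principal pressures $p_r-q$, $p_t$, $p_t$. Each obeys the dominant energy condition, and hence so does their sum.

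For an isotropic star the pressure is also non-negative. For small $\delta$ the bracket in Eq.~(\ref{TOV}) exceeds $4\pi\min\rho_s$, and Eqs.~(\ref{lapse}), (\ref{slow}) and (\ref{Apos}) give
\[
AP\ge4\pi(\min\rho_s)A_0^2(0)\,\kappa\Phi,\qquad |AW|\le\frac{8\delta\,\kappa\Phi}{r_s^2A_0(0)}.
\]
Hence $P+W\ge0$ for small $\delta$, and $p_r=p_t\ge0$. Both parts of $T_{\alpha\beta}$ then obey the strong energy condition as well. We fix such a $\delta$ and construct three families of solutions satisfying Eq.~(\ref{slow}).

(a) {\em A family in closed form.} Let $\kappa=1-\gamma x$ with a constant $|\gamma|\le\delta$, and put $b=\epsilon(1+\gamma)$. Then $F=x[b+(1-b)x]$, and Eq.~(\ref{xode}) integrates to
\begin{equation}
R=\left[\frac{b}{b+(1-b)x}\right]^{2(1-\epsilon)/(1-b)},\qquad m_{BH}=\frac{r_s}{2}\,b^{\,2(1-\epsilon)/(1-b)}, \label{closed}
\end{equation}
the case $b=1$ being understood as a limit. Eq.~(\ref{slow}) holds because $\kappa\ge1/2$ and $r_s^2|R\dot R\dot\kappa|=|\gamma|xF/2\le\delta/2$. All these solutions tend to the same static star as $t\to-\infty$, which is the initial condition used in Ref.~\cite{ST}. For $\gamma=0$ we recover the separable values $R_{BH}=\epsilon^2$ and $m_{BH}=2m_s^2/r_s$ \cite{Bonnor}. Since $\ln b/(1-b)$ is strictly increasing, different values of $\gamma$ give different black holes.

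(b) {\em Withdrawal of support.} For $t_0>0$, let $\kappa=1$ for $t\le0$ and
\begin{equation}
\kappa=\left(1+\frac t{t_0}\,e^{-t_0/t}\right)^{-\delta}\qquad\mbox{for }t>0. \label{switch}
\end{equation}
This function is smooth and satisfies $|t\dot\kappa|\le\delta\kappa$. Start from $R=1$, $x=0$. For $t>0$ and $0\le x\le1$ we have $0<F\le1$, so $x$ increases. From $-d\ln R/dx=2E_s^2x/F\le2E_s^2/(E_s^2x+\epsilon)$ we get $R\ge\epsilon^2$. As $-\dot R$ is positive and increasing, $x=1$ is reached in a finite time. Furthermore $d(Rx)/dt\le1/(2r_sE_s)$, so that $r_s^2|R\dot R|\le t/2$. Thus Eq.~(\ref{slow}) holds for every $t_0$, however small.

Since $F=1$ at $x=1$, the crossing is transversal, and $t_{BH}$ and $m_{BH}$ depend continuously on $t_0$. As $t_0\to\infty$, $\kappa\to1$ uniformly on bounded intervals and $t_{BH}\to\infty$. As $t_0\to0$, the integral of $\kappa$ over any bounded interval of positive times tends to zero. Because $F$ is affine in $\kappa$, Gronwall's inequality shows that the solution tends to the one with $\kappa=0$, whose surface is in free fall. Hence $t_{BH}\to t_{ff}$ and $m_{BH}\to m_s$. In particular, $t_{BH}$ takes every value in $(t_{ff},\infty)$.

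(c) {\em Slow contraction followed by} (b). For $0<\ell\le1$ prescribe $R=1-(1-\ell)S(t/t_*)$ up to the time $t_*$, and solve Eq.~(\ref{xode}) for $\kappa$:
\[
\kappa=\frac{\epsilon+E_s^2x^2-2r_sE_sR\dot x}{\epsilon(1-x)}.
\]
Then $\kappa=1+O(t_*^{-1})$ and $R\dot R\dot\kappa=O(t_*^{-3})$, so Eq.~(\ref{slow}) holds for large $t_*$. At $t_*$ the star arrives smoothly at an equilibrium with $R=\ell$ and $\kappa=1$.

Eqs.~(\ref{ode}) and (\ref{slow}) are invariant under $R(t)\to\ell R(t/\ell)$, $\kappa(t)\to\kappa(t/\ell)$. We may therefore continue with a rescaled copy of any solution (b), and its final mass is multiplied by $\ell$. Since the masses in (b) approach $m_s$, every value in $(0,m_s)$ occurs.

The solutions are compared in Table \ref{tab1}. Families (b) and (c) are supported collapses, and they establish the following.

\medskip\noindent{\bf Theorem 3.} {\em Let a star be admissible. For every $m_f\in(0,m_s)$ it has a supported collapse with $m_{BH}=m_f$, and for every $t_f>t_{ff}$ it has one with $t_{BH}=t_f$, each with the following properties up to $t_{BH}$. The motion is shear-free, the centre is regular, the 3-geometry changes only in scale, $q\ge0$ everywhere, and the dominant energy condition holds. If the initial pressure is isotropic, it remains isotropic and non-negative, and the strong energy condition also holds.}

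\begin{table}[h]
\caption{\label{tab1}Shear-free collapses of a single admissible star, with $\epsilon=2m_s/r_s$ and $b=\epsilon(1+\gamma)$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Solution & Onset & $m_{BH}/m_s$ & Duration\\ \hline
Separable, $\kappa=1$ & $t=-\infty$ & $\epsilon$ & infinite\\
(a) & $t=-\infty$ & $\epsilon^{-1}b^{2(1-\epsilon)/(1-b)}$ & infinite\\
(b), $t_0\to0$ & $t=0$ & $\to1$ & $\to t_{ff}$\\
(c), $t_0\to0$ & $t=0$ & $\to\ell$ & $\to t_*+\ell\,t_{ff}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec4}Discussion}

The independence of composition found in Refs.~\cite{ST,NG} extends to all supported spherical collapses, once it is stated for the set of possible outcomes. That set is fixed by $m_s$ and $r_s$. Eq.~(\ref{delay}) shows how the interior selects the time within it: surface support and mass loss each add a non-negative delay to the free-fall time.

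The absence of shear, on the other hand, does not make the outcome unique. For the mass and radius used in Ref.~\cite{ST}, $3.24~M_\odot$ and $18$~km, the separable model gives a black hole of about $1.72~M_\odot$. By Theorem 3, a homogeneous star with these parameters can end at any mass below $3.24~M_\odot$ while remaining shear-free and isotropic and obeying the dominant and strong energy conditions. Its collapse can also take any time longer than $t_{ff}\simeq0.10$~ms.

Nor does shear give an exterior observer access to the initial composition. By Eq.~(\ref{fill}), the exterior of any smooth shearing collapse from equilibrium is also the exterior of a shear-free one. The separable shearing metric proposed for further study in Ref.~\cite{ST} has $A=A_0$, $B=R(t)B_0$ and $C=rY(t)$. Its boundary values are $C=r_sY$, $E=E_sY/R$ and $a=n/R$. Its junction condition thus again contains only $m_s$ and $r_s$, and since $a>0$, Theorem 1 applies to it whenever the mass is positive and the luminosity non-negative.

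Three limitations should be noted. First, the condition $a\ge0$ cannot simply be dropped, since by Eq.~(\ref{mono}) a non-radiating surface with $a<0$ outruns free fall. Second, Theorem 3 covers the ranges of mass and of time separately. We have not determined which pairs in Theorem 2 are compatible with the dominant energy condition. Third, as in the separable models, the stresses and the heat flux are read off from the field equations, and no equation of state or transport law is imposed. Such laws are needed to select the history of a real star. Whatever they are, that history obeys Theorem 1 provided Eq.~(\ref{supp}) holds.

\end{document}
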